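\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\real}{Re}

\title{A short proof of the centre-manifold theorem\\ for $m$-slow, $\infty$-fast systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

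\begin{document}
\maketitle

\begin{abstract}
Avitabile, Desroches, Veltz and Wechselberger base their local theory of
spatio-temporal canards on a centre-manifold theorem for systems with finitely many
slow variables and a fast variable in a Banach space. They deduce it from the general
theorem of Vanderbauwhede and Iooss. We give a short proof that quotes no
invariant-manifold theory. Smoothness, the difficult part, is obtained by writing a
difference quotient of the solution as a geometric series and differentiating the
series term by term. This one argument produces every derivative, from the first to the
$k$th, for a vector field that is only $C^k$. We also correct one clause of the
original statement. Every solution that starts on the manifold stays on it if and only
if such solutions are unique in forward time. This uniqueness holds when the linear
part generates a semigroup, and can fail otherwise.
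\end{abstract}

\section{Introduction}\label{sec:intro}

Models of neural tissue, of reacting and diffusing chemicals, and of delayed feedback
often couple a rapidly evolving field to a few slowly drifting quantities. They lead to
equations of the form
\begin{equation}\label{eq:system}
\begin{aligned}
\dot u &= Lu+R(u,v,\mu,\eps),\\
\dot v &= \eps\, G(u,v,\mu,\eps),
\end{aligned}
\end{equation}
with $u$ in a Banach space, $v\in\R^m$, and parameters $(\mu,\eps)\in\R^p\times\R$.
Canards and delayed bifurcations arise where $L$ has spectrum on the imaginary axis, so
that the normal hyperbolicity required by Fenichel's theory \cite{Fenichel} is lost.

Avitabile, Desroches, Veltz and Wechselberger \cite{ADVW} call \eqref{eq:system} an
\emph{$m$-slow, $\infty$-fast system}. Their main theorem \cite[Section 4.2]{ADVW}
provides a $C^k$ centre manifold near such a point, on which \eqref{eq:system} becomes
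a slow-fast ordinary differential equation (ODE). Their proof adjoins $v$ to $u$, checks
that the hypotheses carry over, and invokes the centre-manifold theorem of
Vanderbauwhede and Iooss \cite{VI} in the form given by Haragus and Iooss
\cite[Chapter 2, Theorem 3.3]{HI}. The analysis is therefore contained in that theorem,
and most of it concerns regularity. The manifold comes from a contraction on a space of
exponentially growing trajectories. Substitution operators are in general not
differentiable on that space, so the implicit function theorem does not apply.

Several ways around this obstacle are known. In 1981, Henry \cite{Henry} used the
closedness of H\"older balls under uniform limits. In 1987, Vanderbauwhede and van Gils
\cite{VvG} developed a theory of contractions on scales of Banach spaces, and in 1989
Vanderbauwhede \cite{V} gave a proof by the fibre contraction theorem. These tools
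remain in use; see \cite{FS} and, in 2026, \cite{Chen,LDFK}. In 2004, P\"otzsche and
Siegmund \cite{PS} avoided all three in a long direct proof for nonautonomous maps.

The shortest treatment we know, and the closest to ours, is Zumbrun's
\cite[Section 2]{Z}, which follows \cite{Bressan,VI} and concerns centre-stable
manifolds. It proves that substitution operators are differentiable from one weighted
space to another, establishes a lemma on fixed points of such maps, inverts the
linearised equation by a Neumann series, and then differentiates the inverse. It assumes
a $C^{k+1}$ vector field to obtain a $C^k$ manifold.

The contribution of this article is a proof that needs no differentiability of
substitution operators, no fixed-point theorem other than Banach's, no remainder
estimates and no higher variational equations, and that loses no derivative. It runs as
follows.
\begin{enumerate}
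\item A rescaling makes the slow drift and the coupling to $(v,\mu,\eps)$ small, so no
spectral analysis of an extended operator is needed.
\item The contraction principle yields one trajectory $\Phi(\xi,\cdot)$ for each value
$\xi$ of the centre variables.
\item A difference quotient of $\Phi$ in $\xi$ solves a \emph{linear} equation exactly,
and so equals a geometric series. Its terms make sense at zero increment and are as
smooth as $\Phi$. Differentiating $i$ times changes the bound $2^{-n}$ on the $n$th term
into $O(n^i2^{-n})$, which is still summable. Hence $\Phi$ has one more derivative.
\end{enumerate}
Item 2 is the classical Lyapunov--Perron construction. We take its form, the cut-off in
the centre variables alone, and the use of several weights from \cite{VvG,VI,HI}. The
linear equation in item 3 is Hadamard's device for proving smooth dependence in ODEs
\cite[Chapter V]{Hartman}. The exponents in item 1 are those of the blow-up of a fold
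\cite{KS}. What we add is the observation that Hadamard's device and termwise
differentiation together give the whole regularity theory.

One clause of the theorem in \cite{ADVW} cannot be proved as printed, because it is
false under the stated hypotheses. It asserts that \emph{every} solution starting on the
manifold remains on it, although the hypotheses allow ill-posed equations with several
solutions through one point. We prove local invariance in the usual sense
\cite[Section 6.1]{Henry} with no additional assumption. We prove the printed clause
under forward uniqueness, which is necessary for it and which holds whenever $L$
generates a strongly continuous semigroup. All other assertions are proved as stated.

Section~\ref{sec:setup} fixes the notation and contains the only lemma we need.
Section~\ref{sec:reduction} states and proves the theorem. Section~\ref{sec:example}
gives the counterexample, and Section~\ref{sec:conclusions} concludes.

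\section{General setup}\label{sec:setup}

\subsection{Notation}
Throughout, $Z\hookrightarrow Y\hookrightarrow X$ are continuously embedded Banach
spaces. Derivatives are taken over $\R$, and spectra of real operators are those of
their complexifications. For a Banach space $V$ and $\beta\ge0$, the Banach space
$C_\beta(\R,V)$ consists of the continuous functions $f\colon\R\to V$ with
\[
\norm{f}_\beta=\sup_{t\in\R}\e^{-\beta|t|}\norm{f(t)}_V<\infty .
\]
We also use \emph{families} $f(z,t)$ that depend on a parameter $z\in\R^d$. For a
family, the supremum in $\norm{f}_\beta$ runs over $z$ as well, and $\partial^if$ stands
for any partial derivative of order $i$ with respect to $z$. We call $f$
\emph{$j$-regular} if all $\partial^if$ with $0\le i\le j$ exist and are continuous in
$(z,t)$. Operators on functions of $t$ act on families for each fixed $z$.

\begin{definition}[Solution]\label{def:solution}
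A solution of \eqref{eq:system} on an interval $I$ is a pair
$u\in C(I,Z)\cap C^1(I,X)$, $v\in C^1(I,\R^m)$ that satisfies the equations at every
$t\in I$. Solutions of the other evolution equations below are understood in the same way.
\end{definition}

\subsection{A preparatory result}
The following lemma is a form of differentiation under the integral sign.

\begin{lemma}\label{lem:diff}
Let $0\le\beta<\gamma$, and let $K\colon C_\gamma(\R,V)\to C_\gamma(\R,V')$ be a bounded
linear operator. If $f$ is $j$-regular and $\norm{\partial^if}_\beta<\infty$ for
$0\le i\le j$, then $Kf$ is $j$-regular and $\partial^iKf=K\partial^if$ for $0\le i\le j$.
\end{lemma}

\begin{proof}
Let $g=\partial^if$. The map $z\mapsto g(z,\cdot)\in C_\gamma(\R,V)$ is continuous: the
bound $\e^{-\gamma|t|}\norm{g(z,t)}\le\norm{g}_\beta\,\e^{-(\gamma-\beta)|t|}$ controls
large $|t|$, and uniform continuity on compact sets controls the rest. For $i<j$ and a
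coordinate vector $a$, the identity
$g(z+ha,t)-g(z,t)=\int_0^h\partial_ag(z+sa,t)\,ds$ therefore holds in
$C_\gamma(\R,V)$. Thus $f\in C^j(\R^d,C_\gamma(\R,V))$, and we may compose with $K$.
\end{proof}

\section{Centre manifold reduction}\label{sec:reduction}

\subsection{Preliminary hypotheses}
We work under the hypotheses of \cite[Section 4.1]{ADVW}, slightly weakened: there
$k\ge2$, and the norm of $K_{su}$ is required to be bounded by a continuous function of
$\beta$.

\begin{hypothesis}[Vector field]\label{hyp:field}
We have $L\in\cL(Z,X)$. For some integer $k\ge1$, the maps $R$ and $G$ are of class
$C^k$ near the origin of $Z\times\R^m\times\R^p\times\R$, with values in $Y$ and $\R^m$,
respectively. Moreover $R(0)=0$ and $D_uR(0)=0$.
\end{hypothesis}

\begin{hypothesis}[Spectral decomposition]\label{hyp:spectrum}
The part $\sigma_c$ of the spectrum of $L$ on the imaginary axis consists of finitely
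many eigenvalues of finite algebraic multiplicity. The rest of the spectrum lies in
$\{|\real\lambda|>\gamma\}$ for some $\gamma>0$.
\end{hypothesis}

Let $P_c\in\cL(X,Z)$ be the Riesz projector of $\sigma_c$
\cite[Theorem III.6.17]{Kato}. It commutes with $L$, its range $E_c$ is finite
dimensional, and $L|_{E_c}$ has spectrum $\sigma_c$. We set $P_{su}=\id-P_c$ and write
$X_{su},Y_{su},Z_{su}$ for the images of $X,Y,Z$ under $P_{su}$. The restriction of $L$
to $Z_{su}$ is $L_{su}\in\cL(Z_{su},X_{su})$.

\begin{hypothesis}[Linear equation in the hyperbolic subspace]\label{hyp:linear}
For each $\beta\in[0,\gamma]$ and $f\in C_\beta(\R,Y_{su})$, the equation
$\dot y=L_{su}y+f(t)$ has exactly one solution $y=K_{su}f$ in $C_\beta(\R,Z_{su})$, and
$K_{su}$ is bounded between these spaces.
\end{hypothesis}

By uniqueness for $\beta=\gamma$, the function $K_{su}f$ does not depend on $\beta$.

\subsection{Centre-manifold results}

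\begin{theorem}[Parameter-dependent centre manifold]\label{thm:main}
Under Hypotheses~\ref{hyp:field}--\ref{hyp:linear} there are a map
\[
\Psi\in C^k(E_c\times\R^m\times\R^p\times\R,\,Z_{su}),\qquad \Psi(0)=0,\quad D_u\Psi(0)=0,
\]
and an open neighbourhood $O_u\times O_v\times O_\mu\times O_\eps$ of the origin in
$Z\times\R^m\times\R^p\times\R$ with the following properties. Let
$(\mu,\eps)\in O_\mu\times O_\eps$, put $O=O_u\times O_v$, and let
\[
M_c=M_c(\mu,\eps)=\big\{\big(u_c+\Psi(u_c,v,\mu,\eps),\,v\big)\colon u_c\in E_c,\ v\in O_v\big\}.
\]
\begin{enumerate}
\item[(i)] $M_c$ is locally invariant:
\begin{enumerate}
\item[(a)] through each point of $M_c\cap O$ passes a solution of \eqref{eq:system} that
remains on $M_c$, in each time direction, until it reaches $\partial O$, or for all time
if it never does;
\item[(b)] every solution $[0,T]\to O$ that starts on $M_c$ stays on $M_c$, provided
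\emph{forward uniqueness} holds, that is, provided any two solutions $[0,\tau]\to O$
with the same initial point on $M_c$ coincide.
\end{enumerate}
\item[(ii)] Every solution of \eqref{eq:system} that stays in $O$ for all $t\in\R$ lies on $M_c$.
\end{enumerate}
If $L$, with domain $Z$, generates a strongly continuous semigroup on $X$, the
neighbourhood can be chosen so that forward uniqueness holds.
\end{theorem}

\begin{proof}
We collect all variables in $w=(u,v,\mu,\eps)$. Let $\tilde X,\tilde Y,\tilde Z$ be the
products of $X,Y,Z$ with $\R^{m+p+1}$, and set
\[
\tilde Lw=(Lu,0,0,0),\qquad Pw=(P_cu,v,\mu,\eps),\qquad Q=\id-P,\qquad E=\range P.
\]
We identify $Q\tilde Z$ with $Z_{su}$. On $\tilde Z$ we use the equivalent norm
$\max\{\norm{P_cu}_Z,\norm{P_{su}u}_Z,|v|,|\mu|,|\eps|\}$, whose open unit ball we call
$B$. We fix the weight $\eta=\gamma/(k+1)$.

\medskip
\emph{Step 1. The linear problem.}
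The restriction $\tilde L_c=\tilde L|_E$ is a matrix with purely imaginary spectrum, so
$\e^{t\tilde L_c}$ grows at most polynomially. Together with
Hypothesis~\ref{hyp:linear}, this shows that for each $\beta\in(0,\gamma]$ the formulas
\[
(S\xi)(t)=\e^{t\tilde L_c}\xi,\qquad
(Kf)(t)=\int_0^t\e^{(t-s)\tilde L_c}Pf(s)\,ds+(K_{su}Qf)(t)
\]
define bounded operators from $E$ and from $C_\beta(\R,\tilde Y)$ into
$C_\beta(\R,\tilde Z)$. Moreover, $S\xi+Kf$ is the only solution in
$C_\beta(\R,\tilde Z)$ of $\dot w=\tilde Lw+f$ with $Pw(0)=\xi$. Let $\kappa>0$ bound the
norms of $K$ for $\beta=\eta,2\eta,\dots,k\eta$ and the norm of $QK=K_{su}Q$ for
$\beta=0$. Fix $\delta>0$ with $\kappa\delta\le1/2$.

\medskip
\emph{Step 2. Rescaling and cut-off.}
For $r>0$ let $\Lambda_rw=(ru,r^2v,r^2\mu,r^3\eps)$. A curve $\Lambda_rw(t)$ solves
\eqref{eq:system}, supplemented with $\dot\mu=0$ and $\dot\eps=0$, exactly when
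\[
\dot w=\tilde Lw+H_r(w),\qquad H_r(w)=\big(r^{-1}R(\Lambda_rw),\ r\eps\,G(\Lambda_rw),\ 0,\ 0\big).
\]
The derivatives of $R$ and $G$ up to order $k$ are continuous, hence bounded near the
origin. So for small $r$ the map $H_r\colon 2B\to\tilde Y$ is $C^k$ with bounded
derivatives. Also $H_r(0)=0$ and $D_uH_r(0)=0$. As $r\to0$, both $DH_r$ and $H_r$ tend
to $0$ uniformly on $2B$, because $D_uR(\Lambda_rw)$ does and every other entry of $DH_r$
carries a factor $r$.

Choose $\chi\in C^\infty(E)$ equal to $1$ on $E\cap B$ and with compact support in
$E\cap2B$. Let $N(w)=\chi(Pw)H_r(w)$, extended by zero to the convex strip
$\{\norm{Qw}<2\}$. On this strip $N$ is $C^k$ with bounded derivatives, and we fix $r$ so
small that
\[
\norm{N(w)}\le\delta,\qquad \norm{DN(w)}\le\delta .
\]
Since $N=H_r$ on $B$, the rescaled system coincides in $B$ with
\begin{equation}\label{eq:modified}
\dot w=\tilde Lw+N(w).
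\end{equation}

\emph{Step 3. Construction of the manifold.}
Let $\cW$ be the closed set of all $w\in C_\eta(\R,\tilde Z)$ with $\norm{Qw}_0\le1$. By
Step 1, a function $w\in\cW$ solves \eqref{eq:modified} with $Pw(0)=\xi$ if and only if
\begin{equation}\label{eq:fixed}
w=S\xi+KN(w).
\end{equation}
The right-hand side maps $\cW$ into itself, because $\norm{QKN(w)}_0\le\kappa\delta$, and
it has Lipschitz constant at most $\kappa\delta\le1/2$. So \eqref{eq:fixed} has a unique
solution $\Phi(\xi,\cdot)\in\cW$ for every $\xi\in E$. It satisfies $\Phi(0,\cdot)=0$ and
$\norm{\Phi(\xi,\cdot)-\Phi(\xi',\cdot)}_\eta\le2\norm{S(\xi-\xi')}_\eta$, so $\Phi$ is
continuous in $(\xi,t)$. Define
\[
\psi(\xi)=Q\Phi(\xi,0),\qquad \cM=\{\xi+\psi(\xi)\colon\xi\in E\}.
\]
Then $\cM$ is the set of initial values of the solutions of \eqref{eq:modified} in $\cW$.
Time translates of these solutions are again solutions in $\cW$, hence
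\begin{equation}\label{eq:invariant}
\text{every solution of \eqref{eq:modified} in $\cW$ lies on $\cM$ for all $t\in\R$.}
\end{equation}

\emph{Step 4. Smoothness and tangency.}
We prove by induction on $j=0,\dots,k$ that
\begin{equation}\label{eq:claim}
\text{$\Phi$ is $j$-regular, and $\norm{\partial^i\Phi}_{i\eta}<\infty$ for $1\le i\le j$.}
\end{equation}
Step 3 gives the case $j=0$. Assume \eqref{eq:claim} for some $j<k$. Fix $a\in E$, take
$z=(\xi,h)\in E\times\R$ as the parameter, and set
\[
A(z,t)=\int_0^1DN\big((1-\theta)\,\Phi(\xi,t)+\theta\,\Phi(\xi+ha,t)\big)\,d\theta
\ \in\ \cL(\tilde Z,\tilde Y).
\]
By the chain rule $A$ is $j$-regular. Each term of $\partial^iA$ is the integral of a
bounded derivative of $DN$, applied to derivatives of $\Phi$ whose orders add up to $i$.
So there is $C\ge1$ with
\begin{equation}\label{eq:A}
\norm{A}_0\le\delta,\qquad\norm{\partial^iA}_{i\eta}\le C\delta\quad(1\le i\le j).
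\end{equation}
We also write $A$ for the operator of pointwise multiplication by $A(z,\cdot)$.

For $h\ne0$, subtracting two copies of \eqref{eq:fixed} shows that the difference
quotient $q$ below solves $q=Sa+KAq$. As $KA$ has norm at most $1/2$ on
$C_\eta(\R,\tilde Z)$, we obtain
\begin{equation}\label{eq:series}
q:=\frac{\Phi(\xi+ha,\cdot)-\Phi(\xi,\cdot)}{h}=\sum_{n\ge0}q_n,\qquad q_n=(KA)^nSa .
\end{equation}
The terms $q_n$ are defined for $h=0$ too. We claim that $q_n$ is $j$-regular and that
\begin{equation}\label{eq:term}
\norm{\partial^iq_n}_{(i+1)\eta}\le(Cn)^i\,2^{-n}\norm{Sa}_\eta\qquad(0\le i\le j).
\end{equation}
This is clear for $q_0=Sa$, with $0^0=1$. If it holds for $q_0,\dots,q_{n-1}$, then
Lemma~\ref{lem:diff} with $\beta=k\eta$ applies to $Aq_0,\dots,Aq_{n-1}$. So $q_n$ is
$j$-regular and, by the Leibniz rule, $\partial^iq_n$ is a sum of $n^i$ terms
\[
(K\partial^{i_1}\!A)\cdots(K\partial^{i_n}\!A)\,Sa,\qquad i_1+\dots+i_n=i .
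\]
Read such a term from right to left. The factor $K\partial^{i_l}\!A$ raises the weight by
$i_l\eta$, so the weights run from $\eta$ to $(i+1)\eta\le k\eta$. By \eqref{eq:A} this
factor has norm at most $1/2$ if $i_l=0$, and at most $C/2$ otherwise. The second case
occurs at most $i$ times, which proves \eqref{eq:term}.

The bounds \eqref{eq:term} are summable in $n$. By the Weierstrass test, $\sum_nq_n$ is
$j$-regular for all $(\xi,h)\in E\times\R$, and its derivatives of order $i\le j$ have
finite norm $\norm{\cdot}_{(i+1)\eta}$. Letting $h\to0$ in \eqref{eq:series}, we see that
$\partial_a\Phi$ exists and equals this sum at $h=0$. As $a$ was arbitrary,
\eqref{eq:claim} holds for $j+1$.

In particular $\psi\in C^k(E,Z_{su})$, and $\psi(0)=0$. At $(\xi,h)=0$ we have
$A=DN(0)=DH_r(0)$, which annihilates $Sa$ when $a\in E_c\times\{0\}$. For such $a$ only
$q_0$ survives, so $\partial_a\psi(0)=Qa=0$.

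\medskip
\emph{Step 5. Properties (i) and (ii).}
Undo the scaling by setting $\Psi=r\,\psi\circ\Lambda_r^{-1}$ and
$O_u\times O_v\times O_\mu\times O_\eps=\Lambda_rB$. It remains to prove (i) and (ii) for
equation \eqref{eq:modified}, the graph $\cM$ and the ball $B$.

A solution $\R\to B$ belongs to $\cW$, so \eqref{eq:invariant} gives (ii). Given
$\xi+\psi(\xi)\in B$, let $I$ be the largest open interval containing $0$ on which
$\Phi(\xi,\cdot)$ stays in $B$. By \eqref{eq:invariant}, the restriction of
$\Phi(\xi,\cdot)$ to $I$ is the solution required in (i)(a). Under forward uniqueness, a
solution $w\colon[0,T]\to B$ with the same initial value agrees with $\Phi(\xi,\cdot)$ on
$[0,T]\cap I$. If $\sup I\le T$, continuity would give $w(\sup I)\in\partial B$. Hence
$[0,T]\subset I$, and (i)(b) follows.

\medskip
\emph{Step 6. Forward uniqueness for generators.}
Suppose that $L$ generates a strongly continuous semigroup. By the open mapping theorem
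the norm of $Z$ is equivalent to the graph norm, so
$b=\sup_{0\le t\le1}\norm{\e^{t\tilde L}}_{\cL(\tilde Z)}$ is finite. In Step 1, choose
$\delta$ so that also $(\e^\eta+b)\kappa\delta<1$.

Let $w_1,w_2\colon[0,\tau]\to B$ be solutions with $w_1(0)=w_2(0)$. By iteration we may
assume $\tau\le1$. Extend $f=N(w_1)-N(w_2)$ continuously to $\R$ by constants. Then
$w_1-w_2-Kf$ solves $\dot w=\tilde Lw$ on $[0,\tau]$, so
\[
w_1(t)-w_2(t)=(Kf)(t)-\e^{t\tilde L}(Kf)(0).
\]
Therefore $\max\norm{w_1-w_2}\le(\e^\eta+b)\kappa\delta\,\max\norm{w_1-w_2}$, and $w_1=w_2$.
\end{proof}

The reduced equation of \cite{ADVW} follows at once.

\begin{corollary}\label{cor:reduced}
A curve $(u,v)=(u_c+\Psi(u_c,v,\mu,\eps),v)$ in $M_c\cap O$ solves \eqref{eq:system} if
and only if $(u_c,v)$ solves the ODE
\begin{equation}\label{eq:reduced}
\begin{aligned}
\dot u_c&=Lu_c+P_cR\big(u_c+\Psi(u_c,v,\mu,\eps),v,\mu,\eps\big),\\
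\dot v&=\eps\,G\big(u_c+\Psi(u_c,v,\mu,\eps),v,\mu,\eps\big).
\end{aligned}
\end{equation}
Consequently, the conclusion of Theorem~\ref{thm:main}(i)(b) holds if and only if forward
uniqueness does.
\end{corollary}

\begin{proof}
Applying $P_c$ to the first equation of \eqref{eq:system} gives \eqref{eq:reduced}.
Conversely, in the scaled variables \eqref{eq:reduced} is a restriction of the $C^1$
equation $\dot\xi=\tilde L_c\xi+PN(\xi+\psi(\xi))$. By \eqref{eq:invariant} and
uniqueness for ODEs, its solutions are the curves $P\Phi(\xi_0,\cdot)$, and these lift to
the solutions $\Phi(\xi_0,\cdot)$. Finally, two solutions on $M_c\cap O$ with the same
initial point project to the same solution of \eqref{eq:reduced}, so they coincide.
\end{proof}

\begin{remark}
The proof in \cite{ADVW} keeps $D_vR(0)$ in the linear part and uses the block-diagonal
projector $\operatorname{diag}(P_c,\id)$. That projector commutes with the resulting
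linear part only if $P_{su}D_vR(0)=0$. The rescaling in Step 2 moves $D_vR(0)$ into the
small term $N$, so no such condition arises here.
\end{remark}

\section{An example without forward uniqueness}\label{sec:example}

The linear operators in the four applications of \cite[Section 6]{ADVW} all generate
strongly continuous semigroups, so for them Theorem~\ref{thm:main} yields the invariance
clause with no proviso. The general framework of \cite{ADVW}, which allows $Y\ne X$,
also admits the following transport equation, whose boundary condition is placed at the
outflow.

\begin{proposition}\label{prop:example}
Let
\[
X=\R\times L^2(0,1),\qquad Y=Z=\R\times\{\varphi\in H^1(0,1)\colon\varphi(0)=0\},\qquad
L(c,\varphi)=(0,\varphi'),
\]
and let $R=0$, $G=0$. Then Hypotheses~\ref{hyp:field}--\ref{hyp:linear} hold for every
$k$, with $\norm{K_{su}}\le\e^\beta$. However, for every $\Psi$ with $\Psi(0)=0$ and every
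neighbourhood $O$, some solution $[0,1]\to O$ starts on $M_c(0,0)$ and leaves it.
\end{proposition}

\begin{proof}
The problem $\lambda\varphi-\varphi'=g$, $\varphi(0)=0$, is boundedly solvable in a unique
way for every complex $\lambda$. So the spectrum of $L$ is the simple eigenvalue $0$, and
$E_c=\R\times\{0\}$. The operator $-L_{su}$ generates the right shifts $U(s)$ on
$L^2(0,1)$. They vanish for $s\ge1$ and restrict to a strongly continuous contraction
semigroup on $Z_{su}$. For $f\in C_\beta(\R,Z_{su})$, the function
\[
(K_{su}f)(t)=-\int_t^\infty U(s-t)f(s)\,ds
\]
solves $\dot y=L_{su}y+f$ and satisfies $\norm{K_{su}f}_\beta\le\e^\beta\norm{f}_\beta$.
It is the only solution on $\R$: if $\dot y=L_{su}y$, then $s\mapsto U(s)y(t+s)$ is
constant, so $y(t)=U(1)y(t+1)=0$.

Now take a small nonzero $\varphi\in Z_{su}$, and let $u(t)=(0,U(1-t)\varphi)$, $v(t)=0$
for $t\in[0,1]$. This solution stays in $O$ and starts at the origin, which lies on
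$M_c(0,0)$. At $t=1$ we have $P_cu=0$ and $P_{su}u=\varphi\ne\Psi(0)$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have derived the centre-manifold theorem for $m$-slow, $\infty$-fast systems from the
contraction principle and the termwise differentiation of one geometric series, and we
have identified the exact condition under which all solutions starting on the manifold
remain on it. Step 4 uses only the fixed-point equation \eqref{eq:fixed} and the bounds
on $K$ in $k+1$ weighted spaces. It does not use the slow-fast structure, and with
$m=p=0$, $\eps=0$ the argument is also a proof of the $C^k$ centre-manifold theorem for
$\dot u=Lu+R(u)$, with invariance in the sense of Theorem~\ref{thm:main}(i).

\begin{thebibliography}{99}

\bibitem{ADVW}
D.~Avitabile, M.~Desroches, R.~Veltz and M.~Wechselberger,
\emph{Local theory for spatio-temporal canards and delayed bifurcations},
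SIAM J. Math. Anal. 52 (2020), 5703--5747. Section numbers refer to arXiv:1912.06205.

\bibitem{Bressan}
A.~Bressan, \emph{A tutorial on the center manifold theorem}, in Hyperbolic Systems of
Balance Laws, Lecture Notes in Math. 1911, Springer, 2007.

\bibitem{Chen}
S.~Chen, \emph{On the uniqueness problem of center manifold dynamics for non-autonomous
systems}, arXiv:2612.00767 (2026).

\bibitem{FS}
G.~Faye and A.~Scheel, \emph{Center manifolds without a phase space},
Trans. Amer. Math. Soc. 370 (2018), 5843--5885.

\bibitem{Fenichel}
N.~Fenichel, \emph{Geometric singular perturbation theory for ordinary differential
equations}, J. Differential Equations 31 (1979), 53--98.

\bibitem{HI}
M.~Haragus and G.~Iooss, \emph{Local Bifurcations, Center Manifolds, and Normal Forms in
Infinite-Dimensional Dynamical Systems}, Springer, 2011.

\bibitem{Hartman}
P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

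\bibitem{Henry}
D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations},
Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Kato}
T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KS}
M.~Krupa and P.~Szmolyan, \emph{Extending geometric singular perturbation theory to
nonhyperbolic points---fold and canard points in two dimensions},
SIAM J. Math. Anal. 33 (2001), 286--314.

\bibitem{LDFK}
B.~Lentjes, S.~Dani\"els, M.~Follon and Yu.~A.~Kuznetsov, \emph{Center manifolds and normal
forms for nonlinearly periodically forced DDEs}, arXiv:2601.18918 (2026).

\bibitem{PS}
C.~P\"otzsche and S.~Siegmund, \emph{$C^m$-smoothness of invariant fiber bundles},
Topol. Methods Nonlinear Anal. 24 (2004), 107--145.

\bibitem{V}
A.~Vanderbauwhede, \emph{Centre manifolds, normal forms and elementary bifurcations},
Dynamics Reported 2 (1989), 89--169.

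\bibitem{VI}
A.~Vanderbauwhede and G.~Iooss, \emph{Center manifold theory in infinite dimensions},
Dynamics Reported (N.S.) 1 (1992), 125--163.

\bibitem{VvG}
A.~Vanderbauwhede and S.~A.~van Gils, \emph{Center manifolds and contractions on a scale of
Banach spaces}, J. Funct. Anal. 72 (1987), 209--224.

\bibitem{Z}
K.~Zumbrun, \emph{Conditional stability of unstable viscous shocks},
J. Differential Equations 247 (2009), 648--671; arXiv:0811.1193.

\end{thebibliography}

\end{document}
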